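\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathrm{F}}
\newcommand{\fb}{\bar{\mathrm{F}}}
\newcommand{\w}{\mathrm{W}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Unipotent flat bundles with vanishing Higgs field]
{Unipotent flat bundles with vanishing Higgs field over compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of S. Lekaus, the Higgs field attached to a unipotent representation of the fundamental group of a compact K\"ahler manifold is zero exactly when the representation vanishes on an ideal $\bar I$ built from the conjugate Hodge filtration.

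We give a short proof by finding out what happens to an arbitrary unipotent representation when its Higgs field is deleted: it stays the same on $\f^0$ and becomes zero on $\bar I$.

The parallel theorem of R. Hain follows from the same observation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold with a base point $x$. A Higgs bundle on $X$ consists of a holomorphic vector bundle $E$ and a Higgs field, that is, a holomorphic $\mathrm{End}(E)$-valued 1-form $\theta$ with $\theta\wedge\theta=0$. The correspondence of C. Simpson \cite{si} attaches to each flat bundle on $X$ a Higgs bundle, well defined up to isomorphism.

For unipotent flat bundles, properties of this Higgs bundle can be read off from the monodromy. Let $J$ be the augmentation ideal of $\C\pi_1(X,x)$ and put
\[R=R_s:=\C\pi_1(X,x)/J^{s+1}.\]
We write $J^k$ also for the image of $J^k$ in $R$. Morgan \cite{morgan} and Hain \cite{hain1} put a mixed Hodge structure on $R$. Its Hodge filtration $\f$ and the conjugate filtration $\fb$ give the ideals
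\[
I:=\sum_{k=1}^{s}J^k\cap\f^{1-k},\qquad \bar I:=\sum_{k=1}^{s}J^k\cap\fb^{1-k}.
\]
In the next two theorems, $(V,\nabla)$ is a flat bundle whose monodromy $\rho$, extended linearly to the group ring, vanishes on $J^{s+1}$, and $(E,\theta)$ is any Higgs bundle corresponding to it. The first is Hain's theorem in the form given to it by S. Lekaus \cite[Theorem 1.1]{le}.

\begin{thm}[Hain, \cite{hain0}]\label{hain}
The holomorphic bundle $E$ is trivial if and only if $\rho(I)=0$.
\end{thm}

The purpose of this article is to give a simpler proof of the second.

\begin{thm}[Lekaus, {\cite[Theorem 1.2]{le}}]\label{main}
The Higgs field $\theta$ is zero if and only if $\rho(\bar I)=0$.
\end{thm}

Lekaus deduces $\theta=0$ by induction on $s$. She applies the induction hypothesis to a subbundle and to a quotient bundle, proves that the remaining block of the connection matrix is harmonic, and determines its type by the Hodge decomposition. Her proof of the other implication uses a second induction and a computation in the reduced bar construction.

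We compare $\rho$ instead with the monodromy $\sigma$ belonging to the Higgs bundle $(E,0)$. Chen's formula shows that
\[\sigma=\rho\ \text{ on }\f^0,\qquad \sigma=0\ \text{ on }\bar I,\]
and the definition of a mixed Hodge structure gives $J\subset\f^0+\bar I$. Hence $\rho(\bar I)=0$ just says that $\rho=\sigma$. No induction on the bundle, analysis of single blocks or bar differential is needed.

The background results are the ones on which \cite{le} rests, and we follow that paper in combining Simpson's normal form with Chen's formula. The count of types giving $\sigma(\bar I)=0$ is also the one made there, except that a rescaling replaces \cite[Lemma 6.2]{le}. The inclusion $J\subset\f^0+\bar I$ is a coarse form of Deligne's splitting of a mixed Hodge structure \cite[Section 1.2]{de}. Deleting $\theta$ is the limit $t\to0$ of the action $\theta\mapsto t\theta$, which Simpson relates to the Hodge theory of the fundamental group in \cite{si}. The step we add is the comparison of $\rho$ and $\sigma$ on $\f^0$.

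Sections \ref{bundles}, \ref{monodromy} and \ref{mhs} recall the objects that occur in the two theorems. Section \ref{example} shows the argument in the smallest example, and Section \ref{general} contains the proofs.

\section{The correspondence for unipotent flat bundles}\label{bundles}

\begin{defn}
An $r\times r$ matrix $A$ of smooth 1-forms on $X$ is \emph{admissible} if it is strictly upper triangular and
\begin{equation}\label{adm}
\partial A=0,\qquad \dbar A+A\wedge A=0.
\end{equation}
\end{defn}

Such a matrix defines two structures on the trivial smooth bundle of rank $r$. One is the flat connection $d+A$. The other is the Higgs bundle with holomorphic structure $\dbar+A^{0,1}$ and Higgs field $A^{1,0}$, which we denote by $\dbar+A$.

\begin{thm}[Simpson, {\cite[Section 3]{si}}]\label{simpson}
Every unipotent flat bundle is isomorphic to $d+A$ for some admissible $A$. For every admissible $A$, the flat bundle $d+A$ corresponds to the Higgs bundle $\dbar+A$. The isomorphism class of either one determines $A$ up to conjugation by a constant matrix.
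\end{thm}

This is the unipotent case of the explicit description of the correspondence, which Simpson credits to Corlette. In general, both categories are equivalent to the category of pairs $(U,\eta)$, where $U=\bigoplus U_i$ is a sum of harmonic bundles with flat connection $D=D'+D''$, and $\eta$ is a strictly block upper triangular $\mathrm{End}(U)$-valued 1-form with $D'\eta=0$ and $D''\eta+\eta\wedge\eta=0$. Morphisms are the $D$-flat maps intertwining the forms $\eta$, and the two equivalences send $(U,\eta)$ to $D+\eta$ and to $D''+\eta$. If $D+\eta$ is unipotent, the $U_i$ are semisimple and unipotent, hence trivial, and in a flat frame $D'=\partial$ and $D''=\dbar$.

\section{Monodromy and iterated integrals}\label{monodromy}

We refer to \cite{chen} and \cite{hain1} for this section. For 1-forms $\omega_i$ and a loop $\gamma$ at $x$ with $\gamma^*\omega_i=f_i(t)\,dt$, one sets
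\[
\int_\gamma\omega_1\cdots\omega_l:=\int_{0\le t_1\le\dots\le t_l\le1}f_1(t_1)\cdots f_l(t_l)\,dt_1\cdots dt_l .
\]
The number $l$ is the length of this term, and the term of length zero is the constant 1. By a \emph{homotopy functional} we mean a finite linear combination of such terms whose value depends only on the class of $\gamma$ in $\pi_1(X,x)$. It extends linearly to the group ring, and it has the following standard property.

\begin{itemize}
\item[(L)] A homotopy functional whose terms have length less than $k$ vanishes on $J^k$.
\end{itemize}

We use the same notation for matrices of forms, and apply such statements entry by entry. For admissible $A$, the monodromy of $d+A$ is given by Chen's formula
\begin{equation}\label{chen}
\rho_A=\sum_{l=0}^{r-1}\int A^l=1+\int A+\int AA+\cdots .
\end{equation}
Here loops are composed from left to right, and $\rho_A(\gamma)$ is the inverse of parallel transport along $\gamma$. The sum is finite because $A$ is strictly upper triangular.

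\section{The mixed Hodge structure on $\C\pi_1(X,x)/J^{s+1}$}\label{mhs}

By Chen's theorem, the dual of $R$ is the space $H$ of homotopy functionals of length at most $s$. Let $\f^pH$ consist of those that can be written with at least $p$ forms of type $(1,0)$ in every term. Then $\f^{1-p}\subset R$ is defined as the annihilator of $\f^pH$. Thus the following holds by definition.

\begin{itemize}
\item[(T)] An element of $H$ with at least $p$ forms of type $(1,0)$ in every term vanishes on $\f^{1-p}$. One with at least $p$ forms of type $(0,1)$ in every term vanishes on $\fb^{1-p}$.
\end{itemize}

\begin{thm}[Hain, \cite{hain1}, \cite{hain2}; see also \cite{hain3}]
The filtrations $\w_{-k}=J^k$ and $\f$ form a mixed Hodge structure on $R_s$. The projections $R_n\to R_s$, $n\ge s$, are morphisms of mixed Hodge structures.
\end{thm}

The first assertion means that $J^k/J^{k+1}$ is the direct sum of the subspaces induced by $\f^p$ and $\fb^{1-k-p}$, for every $p$. Taking $p=0$, we get
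\[J^k=J^k\cap\f^0+J^k\cap\fb^{1-k}+J^{k+1}.\]
As $J^{s+1}=0$ in $R$, these equalities for $k=1,\dots,s$ combine to
\begin{equation}\label{span}
J=J\cap\f^0+\bar I .
\end{equation}

\begin{rem}\label{enlarge}
The conditions $\rho(I)=0$ and $\rho(\bar I)=0$ do not change when $s$ is increased. Indeed, morphisms of mixed Hodge structures are strict \cite[Th\'eor\`eme 2.3.5]{de}, so $R_n\to R_s$ maps $\f^{1-k}$ onto $\f^{1-k}$. For $k\le s$ the preimage of $J^k$ is $J^k$, and for $k>s$ the image of $J^k$ is zero. Hence $I$ is mapped onto $I$, and likewise $\bar I$ onto $\bar I$.
\end{rem}

\section{Illustration: The case of rank two}\label{example}

Let $s=1$ and $A=\left(\begin{smallmatrix}0&\omega\\0&0\end{smallmatrix}\right)$. Admissibility means that $\omega=\alpha+\beta$ with $\alpha$ holomorphic and $\beta$ antiholomorphic, and the Higgs field is given by $\alpha$. On $J/J^2=\h_1(X,\C)$ the monodromy is given by $\int\omega$, and deleting the Higgs field turns it into $\int\beta$.

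The two summands in \eqref{span} are the annihilators of $\h^{1,0}(X)$ and of $\h^{0,1}(X)$. So $\int\beta$ equals $\int\omega$ on the first and is zero on the second, which is $\bar I$. Therefore $\int\omega$ vanishes on $\bar I$ exactly when $\int\omega=\int\beta$, that is, when $\alpha=0$. The same reasoning works in any rank.

\section{The general case}\label{general}

By Theorem \ref{simpson} we may take $\nabla=d+A$ with $A$ admissible of size $r$, so that $\rho=\rho_A$. Write
\[A=\theta+B,\qquad \theta=A^{1,0},\quad B=A^{0,1}.\]
Since both theorems concern only the isomorphism class of the Higgs bundle, we may take it to have holomorphic structure $\dbar+B$ and Higgs field $\theta$. By Remark \ref{enlarge} we may assume $s\ge r$, so that all iterated integrals below have length at most $s$.

\begin{prop}\label{key}
The matrix $B$ is admissible, and its monodromy satisfies
\begin{enumerate}
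\item $\rho_B=\rho_A$ on $\f^0$,
\item $\rho_B=0$ on $\bar I$.
\end{enumerate}
\end{prop}

\begin{proof}
Taking the $(1,1)$-part of the first equation in \eqref{adm} and the $(0,2)$-part of the second, we find $\partial B=0$ and $\dbar B+B\wedge B=0$. So $B$ is admissible.

(1) Substitute $A=\theta+B$ in \eqref{chen} and expand. The terms without $\theta$ add up to $\rho_B$. Hence every term of the homotopy functional $\rho_A-\rho_B$ contains a form of type $(1,0)$, and (T) applies with $p=1$.

(2) Since $\partial B=0$, the entries of $B$ are conjugates of holomorphic 1-forms. As $X$ is compact K\"ahler, they are closed. Thus $\dbar B=0$ and $B\wedge B=0$, so $tB$ is admissible for every $t\in\C$. Then $\rho_{tB}=\sum_l t^l\int B^l$ is a homotopy functional for every $t$, and therefore so is each coefficient $\int B^l$. This coefficient vanishes on $J^k\cap\fb^{1-k}$, by (L) if $l<k$ and by (T) if $l\ge k$.
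\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta=0$, then $A=B$, and $\rho_A(\bar I)=0$ by Proposition \ref{key}(2).

Conversely, let $\rho_A(\bar I)=0$. By Proposition \ref{key}, the representations $\rho_A$ and $\rho_B$ agree on $\f^0$ and on $\bar I$. By \eqref{span} they agree on $J$, so they are equal. The flat bundles $d+A$ and $d+B$ are therefore isomorphic, and so are the corresponding Higgs bundles $\dbar+A$ and $\dbar+B$. The second has Higgs field $B^{1,0}=0$. Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hain}]
Let $\rho_A(I)=0$. By Proposition \ref{key}, $\rho_B$ vanishes on $J\cap\f^0\subset I$ and on $\bar I$, hence on $J$ by \eqref{span}. So the flat bundle $d+B$ is trivial, and with it the corresponding Higgs bundle $(E,0)$.

Conversely, let $E$ be trivial. Then the admissible matrices $B$ and $0$ define isomorphic Higgs bundles, so $B=0$ by Theorem \ref{simpson}. Now $A$ has type $(1,0)$, and \eqref{adm} splits by type into $\partial A=\dbar A=A\wedge A=0$. The conjugate matrix $\bar A$ is thus admissible of type $(0,1)$, and Proposition \ref{key}(2) gives $\rho_{\bar A}(\bar I)=0$. Conjugating, we obtain $\rho_A(I)=0$.
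\end{proof}

\end{document}
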